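\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newtheorem{definition}[equation]{Definition}

\newcommand{\mdcut}{\mathsf{Max}\text{-}\mathsf{DICUT}}
\newcommand{\mcut}{\mathsf{Max}\text{-}\mathsf{CUT}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\score}{\mathsf{score}}
\newcommand{\clip}{\mathsf{clip}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Var}{\mathsf{Var}}
\newcommand{\one}{\mathbf{1}}

\title{Near-optimal streaming approximation for Max-DICUT\\ via short random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Velusamy showed that two passes and $O(n^{1-\Omega(1)})$ space suffice for a
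$(1/2-\epsilon)$-approximation to the Max-DICUT value of any $n$-vertex graph.
Azarmehr, Behnezhad, Ferrante, and Saneian independently obtained this in one
pass. We give a short, self-contained proof of the two-pass theorem. The
algorithm samples edges uniformly in its first pass and counts the degrees of
their endpoints in its second. The analysis consists of an inequality about
random walks of length $O(1/\epsilon)$ and one variance calculation. The space
is $n^{1-\Omega(\epsilon)}$, whereas the saving in the exponent was at least
exponentially small in $1/\epsilon$ in the earlier bounds. A small modification
gives space $n^{1-\Omega(\epsilon)}$ in a single pass.
\end{abstract}

\section{Introduction}

In the maximum directed cut problem ($\mdcut$), we split the vertices of a
directed graph into a left set and a right set so that as many edges as possible
point from left to right. A streaming algorithm reads the edges in an arbitrary
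order and must estimate the optimum value. A sample of $O(n/\epsilon^2)$ edges
gives a $(1-\epsilon)$-approximation on $n$ vertices, so the question is what
can be done in sublinear space. This question has guided much of the work on
streaming algorithms for constraint satisfaction problems (CSPs).

The ratio $1/2$ is a barrier, which $\mdcut$ inherits from $\mcut$. Kapralov and
Krachun \cite{KK19} proved that beating it by a constant in one pass takes
$\Omega(n)$ space. Fei, Minzer, and Wang \cite{FMW26} showed that $n^{1-o(1)}$
space is needed even with $o(\log n)$ passes. On the algorithmic side,
Guruswami, Velingker, and Velusamy \cite{GVV17} reached $2/5-\epsilon$ in
logarithmic space, and Chou, Golovnev, and Velusamy \cite{CGV20} improved this
to $4/9-\epsilon$. Saxena, Singer, Sudan, and Velusamy went beyond $0.48$ in
$\tilde O(\sqrt n)$ space \cite{SSSV23b}, and then reached $1/2-\epsilon$ in
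sublinear space on bounded-degree graphs \cite{SSSV25}.

Three later works remove the degree bound. Velusamy \cite{Vel25} uses two passes
and space $n^{1-\epsilon^{O(1/\epsilon)}}$. That proof applies Trevisan's degree
reduction \cite{Tre01}, simulates the distributed algorithm of
\cite{BFNS15,CLS17} on the reduced graph, and treats dense graphs with the
core-sets of \cite{BDV18}. Azarmehr, Behnezhad, Ferrante, and Saneian
\cite{ABFS26} use one pass. They simulate a subsampled version of the same
distributed algorithm and track how correlations spread between high-degree and
low-degree vertices. Azarmehr, Behnezhad, and Ferrante \cite{ABF26} give a
cleaner single-pass proof that covers all CSPs. It combines Trevisan's
reduction, Yoshida's local algorithm for the basic LP \cite{Yos11}, and a
two-tier sampling scheme.

We prove the theorem of \cite{Vel25} without a distributed algorithm, a degree
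reduction, or a separate argument for dense graphs. The only outside tools are
reservoir sampling and Chebyshev's inequality.

\begin{theorem}[Main result]\label{thm:main}
For every $\epsilon\in(0,1/2)$, there is a two-pass streaming algorithm that
achieves a $(1/2-\epsilon)$-approximation for $\mdcut$ on every graph with $n$
vertices and $m$ edges, using $O_\epsilon(n^{1-\epsilon/18}\log(n+m))$ bits of
space.
\end{theorem}

Under the usual convention that the stream has length $\mathrm{poly}(n)$, this
is $O(n^{1-\Omega(1)})$ space for each fixed $\epsilon$. The proof ends in
Section~\ref{sec:two}. Section~\ref{sec:one} is a supplement that removes the
second pass. Unlike the argument of \cite{ABF26}, ours is specific to $\mdcut$.

\section*{Related work}

\paragraph*{Biases and snapshots.}
The bias of a vertex is its out-degree minus its in-degree, divided by its
degree. Feige and Jozeph \cite{FJ15} showed that placing each vertex according
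to its bias alone can give ratio $0.483$, but not $1/2$. The algorithms of
\cite{SSSV23a,SSSV23b} estimate the value of such a rule from a ``snapshot'':
the joint distribution of the two biases on a random edge. We use the biases
along a random walk in place of a single edge.

\paragraph*{Random walks in streams.}
Jin \cite{Jin19} studies the space needed to simulate a walk from a given
vertex, and Kallaugher, Kapralov, and Price \cite{KKP22} generate walks from
randomly ordered streams. Our task is easier, since we only need the mean of one
bounded function of a stationary walk.

\section{Technical overview}

\paragraph*{A score for random walks.}
Walk at random for $k$ steps, ignoring edge directions, and carry a number
$x\in[-1/2,1/2]$. On reaching a vertex of bias $b$, replace $x$ by $b-x$ and
clip it to the interval. One can read $x$ as a vote for the side of the current
vertex: the bias pulls it one way, and the previous vertex pushes it away from
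its own side. In Section~\ref{sec:walk} we assign the walk a quadratic score
whose mean lies between half the optimum and the optimum, up to $O(1/k)$. The
lower bound is a telescoping comparison with an optimal dicut. The upper bound
comes from rounding each vertex according to its average vote.

\paragraph*{Estimating the mean score.}
Following a walk step by step would take about $k$ passes. Instead we draw $k$
independent lists of about $n^{1-1/(2k)}$ uniform edges, and consider all walks
whose $i$-th step lies in the $i$-th list. We weight each by its probability
under the random walk. These weights and the scores depend only on degrees,
which the second pass supplies. Each step of a stationary walk is a uniform
edge, so no edge carries much of the total weight, however large the degrees
are. This keeps the variance small.

\section*{Bibliographic note}

The closest earlier works are \cite{SSSV25,Vel25,ABFS26,ABF26}, which all
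estimate a local statistic by reweighting the parts of the graph that survive
sampling. Sampling edges in one pass and measuring their biases in the next
comes from \cite{SSSV23a}. Replacing a neighborhood by random neighbors appears
in \cite{SSSV25,ABFS26}. Our update rule can be viewed as a stochastic projected
gradient step, and the telescoping argument adapts the standard analysis of that
method \cite{Zin03}. Rounding with probabilities in $[1/4,3/4]$ goes back to
Trevisan \cite{Tre98}. The estimator is of Horvitz--Thompson type \cite{HT52},
and its variance is computed as for Hoeffding's U-statistics \cite{Hoe48}.
Section~\ref{sec:one} borrows the split into high and low degrees from
\cite{ABFS26,ABF26}. To our knowledge, Theorem~\ref{thm:walk} and the space
bound $n^{1-\Omega(\epsilon)}$ are new.

\section{Preliminaries}

Let $G=(V,E)$ be a directed graph with $V=[n]=\{1,\dots,n\}$ and $m\ge1$ edges.
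Parallel edges are allowed and self-loops are not. Let $\opt$ be the largest
fraction of edges that point from $L$ to $V\setminus L$, over all
$L\subseteq V$. A uniformly random $L$ shows that $\opt\ge1/4$. An algorithm
achieves a $\gamma$-approximation if its output lies in
$[\gamma\cdot\opt,\opt]$ with probability at least $2/3$.

Write $\deg^+(v)$ and $\deg^-(v)$ for the out-degree and in-degree of $v$, and
$\deg(v)$ for their sum. The \emph{bias} of a non-isolated vertex is
\[
b(v)=\frac{\deg^+(v)-\deg^-(v)}{\deg(v)}\in[-1,1].
\]
Isolated vertices play no role below.

\subsection{Arcs and random walks}

Each edge $u\to v$ gives two \emph{arcs}, $(u,v)$ and $(v,u)$. The first entry
of an arc is its \emph{tail} and the second is its \emph{head}. Let $A$ be the
set of all $2m$ arcs, where parallel edges give distinct arcs. Exactly $\deg(v)$
arcs leave $v$, and exactly $\deg(v)$ enter it.

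A \emph{walk} is a tuple $(a_1,\dots,a_k)\in A^k$ in which the head of each arc
is the tail of the next. We write $a_i=(v_i,v_{i+1})$. In the \emph{random walk}
$W$, the arc $a_1$ is uniform in $A$, and each later $a_i$ is uniform among the
arcs leaving $v_i$. By induction, every $a_i$ is uniform in $A$. In particular,
$\Pr[v_i=v]=\deg(v)/(2m)$.

\subsection{Dicuts in terms of biases}

\begin{fact}\label{fact:cut}
Let $(u,v)$ be a uniformly random arc.
\begin{enumerate}
\item[(a)] Every $z:V\to[-1,1]$ satisfies
$\Exp[1+2b(u)z(u)-z(u)z(v)]\le4\,\opt$.
\item[(b)] If $z=1/2$ on the left set of an optimal dicut and $z=-1/2$
elsewhere, then
\[\Exp\big[1+2b(u)z(u)-|z(u)+z(v)|\big]=2\,\opt.\]
\end{enumerate}
\end{fact}

\begin{proof}
By the definition of bias,
$\Exp[2b(u)z(u)]=\frac1m\sum_{u\to v\in E}(z(u)-z(v))$. Also, a symmetric
function of the two endpoints has the same mean over arcs as over edges. So the
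mean in (a) is the average of $(1+z(u))(1-z(v))$ over edges $u\to v$. This is
four times the expected value of the dicut that puts each $v$ on the left
independently with probability $(1+z(v))/2$. The mean in (b) is the average of
$1+z(u)-z(v)-|z(u)+z(v)|$, which is $2$ on edges of the dicut and $0$ on all
other edges.
\end{proof}

\section{Reduction from $\mdcut$ to short random walks}\label{sec:walk}

Let $\clip(y)$ be the point of $[-1/2,1/2]$ nearest to $y$.

\begin{definition}[Score of a walk]
For a walk whose arcs have tails $v_1,\dots,v_k$, set $x_0=0$ and
\[
x_i=\clip\big(b(v_i)-x_{i-1}\big),\qquad
\score=\frac1{4k}\sum_{i=1}^k\Big(1+2b(v_i)x_i-(x_{i-1}+x_i)^2\Big).
\]
\end{definition}

Each summand lies in $[-1,2]$, so $|\score|\le1/2$.

\begin{theorem}\label{thm:walk}
For every $k\ge1$,
\[
\frac{\opt}2-\frac1{16k}\le\Exp[\score(W)]\le\opt+\frac1{16k}.
\]
\end{theorem}

\begin{proof}
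Write $b_i=b(v_i)$ and $q_i=x_{i-1}+x_i$.

\paragraph*{Lower bound.}
Take $z$ as in Fact~\ref{fact:cut}(b), and write $z_i=z(v_i)$. Since $x_i$ is
the point nearest to $b_i-x_{i-1}$ in an interval containing $z_i$, we have
$(b_i-q_i)(x_i-z_i)\ge0$. Using $2q_ix_i=q_i^2+x_i^2-x_{i-1}^2$, this becomes
\[
2b_ix_i-q_i^2\ \ge\ 2b_iz_i+x_i^2-x_{i-1}^2-2q_iz_i.
\]
Sum over $i$. The squares on the right telescope, and
$\sum_iq_iz_i=\sum_ix_i(z_i+z_{i+1})-x_kz_{k+1}$. Hence
\begin{align*}
4k\cdot\score(W)
&\ge\sum_{i=1}^k\big(1+2b_iz_i-2x_i(z_i+z_{i+1})\big)+x_k^2+2x_kz_{k+1}\\
&\ge\sum_{i=1}^k\big(1+2b_iz_i-|z_i+z_{i+1}|\big)-\frac14,
\end{align*}
because $|x_i|\le1/2$ and $x_k^2+2x_kz_{k+1}\ge-z_{k+1}^2=-1/4$. By
Fact~\ref{fact:cut}(b), each summand in the last line has mean $2\,\opt$.

\paragraph*{Upper bound.}
Let $t$ be uniform in $[k]$ and independent of $W$, and define
\[
\mu(v)=\Exp[x_t\mid v_t=v]\in[-1/2,1/2].
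\]
Then $\Exp[b_tx_t]=\Exp[b_t\mu(v_t)]$ and
$\Exp[x_t\mu(v_t)]=\Exp[\mu(v_t)^2]$. Moreover,
\[
\Exp[q_t^2]\ \ge\ \Exp[x_{t-1}\mu(v_t)]
\ \ge\ \Exp[x_t\mu(v_{t+1})]-\frac1{4k}
\ =\ \Exp[\mu(v_t)\mu(v_{t+1})]-\frac1{4k}.
\]
For the first step, expand $(q_t-\mu(v_t)/2)^2\ge0$ to get
$q_t^2\ge x_{t-1}\mu(v_t)+x_t\mu(v_t)-\mu(v_t)^2/4$. The last two terms together
have mean $\frac34\Exp[\mu(v_t)^2]\ge0$. The second step shifts the index by
one, using $x_0=0$ and $x_k\mu(v_{k+1})\le1/4$. The third holds because $x_t$ is
determined by $v_1,\dots,v_t$, so that $x_t$ and $v_{t+1}$ are independent given
$v_t$. Since $(v_t,v_{t+1})$ is a uniform arc, Fact~\ref{fact:cut}(a) gives
\begin{align*}
4\,\Exp[\score(W)]&=\Exp[1+2b_tx_t-q_t^2]\\
&\le\Exp[1+2b_t\mu(v_t)-\mu(v_t)\mu(v_{t+1})]+\frac1{4k}
\le4\,\opt+\frac1{4k}.\qedhere
\end{align*}
\end{proof}

\section{Two-pass streaming algorithm for $\mdcut$}\label{sec:two}

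Fix the parameters
\[
k=\lceil8/\epsilon\rceil,\qquad N=k^2n,\qquad s=\lceil N^{1-1/(2k)}\rceil.
\]
Call $\alpha\in A^k$ \emph{good} if it is a walk and its tails $v_1,\dots,v_k$
all have degree at least $2m/N$. For good $\alpha$, define the weight
\[
w(\alpha)=\prod_{i=2}^k\frac{2m}{\deg(v_i)}=(2m)^k\Pr[W=\alpha].
\]
For all other $\alpha$, let $w(\alpha)=0$. Let $S_1,\dots,S_k$ be lists of $s$
arcs each, with all $ks$ entries independent and uniform in $A$. For a function
$g$ on walks, extended by zero to $A^k$, define
\[
Z_g=\frac1{s^k}\sum_{\alpha\in S_1\times\dots\times S_k}w(\alpha)g(\alpha).
\]
The sum has one term for each of the $s^k$ choices of positions in the lists.

\begin{algorithm}[H]
\caption{Two-pass streaming algorithm for $\mdcut$}\label{alg:two}
\begin{algorithmic}[1]
\State \textbf{First pass:} Count the edges. Draw $ks$ independent uniform edges
by reservoir sampling \cite{Vit85}. Choose one of the two arcs of each by a fair
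coin, to form $S_1,\dots,S_k$.
\State \textbf{Second pass:} Count $\deg^+(v)$ and $\deg^-(v)$ for the tail $v$
of every sampled arc.
\State \textbf{Output} $Z_{\score}-1/k$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:est}
If $|g|\le B$, then $\Exp[Z_g]=\Exp[g(W)\one_{W\text{ good}}]$ and
$\Var[Z_g]\le2^kB^2/\sqrt N$.
\end{lemma}

\begin{proof}
Let $h=wg$, and let $\alpha$ be uniform in $A^k$. Each term of $Z_g$ is
distributed as $h(\alpha)$. By the definition of $w$, we have
$\Exp[h(\alpha)]=\Exp[g(W)\one_{W\text{ good}}]$ and $\Exp|h(\alpha)|\le B$.

For nonempty $I\subseteq[k]$ and $\beta\in A^I$, let
$h_I(\beta)=\Exp[h(\alpha)\mid\alpha_I=\beta]$. We claim that
\[
|h_I(\beta)|\ \le\ B\,(2m)^{|I|}\Pr[W\text{ is good and }W_I=\beta]
\ \le\ B\,N^{|I|-1}.
\]
The first inequality is again the definition of $w$. For the second, we may
assume that all tails in $\beta$ have degree at least $2m/N$, as otherwise the
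probability is zero. The walk agrees with $\beta$ at the first index of $I$ with
probability $1/(2m)$. At each later index of $I$, whatever its earlier steps
were, it agrees with probability at most $N/(2m)$. This proves the claim. As
$\Exp|h_I(\alpha_I)|\le\Exp|h(\alpha)|\le B$, it follows that
$\Exp[h_I(\alpha_I)^2]\le B^2N^{|I|-1}$.

Consider two terms of $Z_g$, and let $I$ be the set of lists in which they use
the same position. If $I$ is empty, the terms are independent. Otherwise they
are independent given the shared arcs, and each has conditional mean $h_I$. So
their covariance is at most $\Exp[h_I(\alpha_I)^2]$. A given $I$ arises for at
most an $s^{-|I|}$ fraction of the ordered pairs of terms. Since
$N/s\le N^{1/(2k)}$,
\[
\Var[Z_g]\le\frac{B^2}N\sum_{\emptyset\ne I\subseteq[k]}
\Big(\frac Ns\Big)^{|I|}\le\frac{2^kB^2}{\sqrt N}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
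If $n$ is below a constant depending on $\epsilon$, we store all edge
multiplicities and compute $\opt$ exactly. Otherwise we run
Algorithm~\ref{alg:two}.

\paragraph*{Space usage.}
The algorithm stores $ks$ arcs and $O(ks)$ counters. These determine every term
of $Z_{\score}$, and each term is a rational number with $O_k(\log(n+m))$ bits.
We add the terms one at a time, rounding each to a multiple of $1/(16k)$. This
changes $Z_{\score}$ by at most $1/(16k)$. The total space is
$O_k(s\log(n+m))$, and $s=O_\epsilon(n^{1-\epsilon/18})$ because
$k\le9/\epsilon$.

\paragraph*{Correctness.}
Each $v_i$ has degree below $2m/N$ with probability at most $n/N=1/k^2$. So $W$
fails to be good with probability at most $1/k$. Since $|\score|\le1/2$,
Lemma~\ref{lem:est} and Theorem~\ref{thm:walk} give
\begin{equation}\label{eq:mean}
\frac{\opt}2-\frac9{16k}\le\Exp[Z_{\score}]\le\opt+\frac9{16k}.
\end{equation}
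By Lemma~\ref{lem:est} and Chebyshev's inequality, $Z_{\score}$ is within
$1/(4k)$ of its mean with probability $1-O_k(n^{-1/2})$. In that case the errors,
including rounding, total at most $14/(16k)$, so the output lies in
$[\opt/2-2/k,\ \opt]$. Finally, $2/k\le\epsilon/4\le\epsilon\cdot\opt$.
\end{proof}

\section{Modifications for a single pass}\label{sec:one}

The second pass serves only to find degrees. We can instead estimate the large
degrees with a frequency summary, and count the small ones on a vertex sample
chosen in advance. We use the following classical result.

\begin{theorem}[\cite{MG82}]\label{thm:mg}
There is a deterministic one-pass algorithm that stores at most $\ell$ items
with counters and, on a stream of $M$ items, gives for every item an estimate in
$[f-M/\ell,f]$, where $f$ is the frequency of that item. Items that are not
stored have estimate $0$.
\end{theorem}

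Apply this with $\ell=\lceil\sqrt n\rceil$ to the items $(u,+)$ and $(v,-)$
produced by each edge $u\to v$. We obtain nonnegative underestimates
$\hat d^\pm(v)$ of $\deg^\pm(v)$, each with error at most $2m/\sqrt n$. Call $v$
\emph{heavy} if $\hat d(v):=\hat d^+(v)+\hat d^-(v)\ge2mn^{-1/4}$, and
\emph{light} otherwise. For a walk $\alpha$, let $U(\alpha)$ be the set of its
light tails. Let $\hat w$ and $\widehat{\score}$ be defined like $w$ and
$\score$, but with $\hat d^\pm$ in place of $\deg^\pm$ at heavy vertices. Let $p$
be the least power of two that is at least $n^{-1/(8k)}$.

\begin{algorithm}[H]
\caption{Single-pass streaming algorithm for $\mdcut$}\label{alg:one}
\begin{algorithmic}[1]
\State Put each vertex in $R$ independently with probability $p$. Abort if
$|R|$ exceeds $2pn$.
\State In one pass, run the first pass of Algorithm~\ref{alg:two}, compute the
summary $\hat d^\pm$, and count $\deg^\pm(v)$ exactly for all $v\in R$.
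\State Let $\xi(\alpha)=p^{-|U(\alpha)|}\one_{U(\alpha)\subseteq R}$. Output
$Z'-1/k$, where
\[
Z'=\frac1{s^k}\sum_{\text{walks }\alpha\in S_1\times\dots\times S_k}
\hat w(\alpha)\,\widehat{\score}(\alpha)\,\xi(\alpha).
\]
\end{algorithmic}
\end{algorithm}

\begin{theorem}
For every $\epsilon\in(0,1/2)$ and all sufficiently large $n$,
Algorithm~\ref{alg:one} achieves a $(1/2-\epsilon)$-approximation for $\mdcut$
in one pass, using $O_\epsilon(n^{1-\epsilon/72}\log(n+m))$ bits of space.
\end{theorem}

\begin{proof}
Whenever $\xi(\alpha)\ne0$, the algorithm has all the degrees needed for the
term of $\alpha$. We sum the terms with rounding as before. The space is
$O_k((s+\sqrt n+pn)\log(n+m))$, which is within the stated bound. By Chebyshev's
inequality, the algorithm aborts with probability at most $1/(pn)$, so we
analyze it without this test.

\paragraph*{Heavy vertices.}
At a heavy vertex $v$, we have $1\le\deg(v)/\hat d(v)\le1+2n^{-1/4}$, and the
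estimated bias is within $O(n^{-1/4})$ of $b(v)$. Both $\deg(v)$ and $\hat d(v)$
exceed $2m/N$, so the good walks are unchanged. Therefore
$\hat w\cdot\widehat{\score}=wg$, where
\[
g(\alpha)=\widehat{\score}(\alpha)
\prod_{2\le i\le k:\ v_i\text{ heavy}}\frac{\deg(v_i)}{\hat d(v_i)}.
\]
The function $g$ depends on the stream but not on any random choice. Since
$\clip$ is $1$-Lipschitz, the estimated biases move each $x_i$ by
$O(kn^{-1/4})$. Hence $|g-\score|=O_k(n^{-1/4})$, and $|g|\le1$ for large $n$.

\paragraph*{Light vertices.}
We have $Z'=Z_{g\xi}$ and $|g\xi|\le p^{-k}\le n^{1/8}$. Given $R$,
Lemma~\ref{lem:est} shows that $Z'$ has variance $O_k(n^{-1/4})$ and mean
\[
M_R=\Exp_W[g(W)\xi(W)\one_{W\text{ good}}].
\]
Over the choice of $R$, each $\xi(\alpha)$ has mean $1$. Thus
$\Exp[Z']=\Exp[Z_g]=\Exp[Z_{\score}]\pm O_k(n^{-1/4})$. The covariance of
$\xi(\alpha)$ and $\xi(\alpha')$ is $p^{-|U(\alpha)\cap U(\alpha')|}-1$. A light
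vertex has $\deg(v)/(2m)\le3n^{-1/4}$, so two independent random walks $W,W'$
satisfy
\[
\Var[M_R]\le p^{-k}\Pr[U(W)\cap U(W')\ne\emptyset]
\le n^{1/8}\cdot3k^2n^{-1/4}.
\]
Altogether $\Var[Z']=O_k(n^{-1/8})$. For large $n$, the mean of $Z'$ is within
$1/(16k)$ of the range in \eqref{eq:mean}. With probability $1-o(1)$, $Z'$ is
within $1/(4k)$ of its mean. With rounding, the errors total at most $15/(16k)$,
and we conclude as in the proof of Theorem~\ref{thm:main}.
\end{proof}

\end{document}
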